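\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.76]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gtp}{\Gamma_{\mathrm{tp}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Stokes corner for two-phase fluids]{A short proof of the Stokes
corner theorem for two-phase inviscid fluids with gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R35, 76B15; Secondary 35Q35, 35B44}
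\keywords{Free boundary; Two-phase fluid; Stagnation point; Stokes corner.}

\begin{document}

\begin{abstract}
Du and Ji described two inviscid fluids under gravity near a point where one of
them stagnates: the stagnating fluid forms a corner of $120^\circ$, the other
has a $C^{1,\alpha}$ boundary, and the two cannot stagnate together. We give a
short proof. The problem splits into two one-phase problems, and two elementary
lemmas on subharmonic functions exclude cusps and horizontally flat points. No
frequency formula, concentration compactness or two-phase regularity theory is
used, and the one-phase Stokes conjecture is not quoted. The proof needs no a
priori smoothness of the free boundaries, and it shows that the corner is always
symmetric. Examples show that the original statement requires two corrections:
its additional boundary inequalities have to be assumed, and one interval of
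angles has to be closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The two-phase problem with gravity}

Two immiscible ideal fluids in steady motion may touch each other or be
separated by air. If the flow is planar and irrotational, one stream function
$u$ describes both fluids, which occupy $\{u>0\}$ and $\{u<0\}$. We write
$t^\pm=\max\{\pm t,0\}$, denote by $\Gamma(w)$ the boundary of $\{w>0\}$ within
the domain of $w$, and put $\Gtp=\Gamma(u^+)\cap\Gamma(u^-)$. Bernoulli's law
leads to the problem
\begin{equation}\label{problem}
\begin{cases}
\Delta u=0 &\text{in }\{u\ne0\},\\
|\nabla u^+|^2=-x_2 &\text{on }\Gamma(u^+)\setminus\Gtp,\\
|\nabla u^-|^2=\lambda^2-x_2 &\text{on }\Gamma(u^-)\setminus\Gtp,\\
|\nabla u^-|^2-|\nabla u^+|^2=\lambda^2 &\text{on }\Gtp,
\end{cases}
\end{equation}
with a constant $\lambda\ge0$; see \cite[Section 1.3]{DJ}. We are concerned with
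stagnation points, where the free boundary reaches the height $x_2=0$ and a
fluid comes to rest. We place such a point at the origin and work in a disc
$B_R$, which we shrink when convenient. Following \cite{DJ}, we call the case
$\lambda>0$ \emph{partial-degenerate} and the case $\lambda=0$
\emph{complete-degenerate}.

\subsection{Variational solutions and the additional conditions}

Set
\[
\chi=\chi_{\{u\neq0\}},\qquad q=-x_2\chi+\lambda^2\chi_{\{u<0\}},\qquad
T=(|\nabla u|^2+q)I-2\nabla u\otimes\nabla u .
\]
A function $u\in W^{1,2}(B_R)\cap C(B_R)\cap C^2(\{u\ne0\})$ is a
\emph{variational solution} of \eqref{problem} if it is stationary for
$\int(|\nabla u|^2+q)$ under domain variations, that is,
\begin{equation}\label{stat}
\dv T=-\chi e_2\quad\text{in the sense of distributions.}
\end{equation}
In $\{u\neq0\}$ this reads $\Delta u\,\nabla u=0$, so $u$ is harmonic there. If
$u$ is $C^1$ up to a $C^1$ interface with normal $n$, then
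$Tn=(q-|\nabla u|^2)n$ on each side, and the boundary conditions in
\eqref{problem} say that $Tn$ has no jump. Thus piecewise $C^1$ solutions of
\eqref{problem} are variational solutions. A \emph{weak solution} in \cite{DJ}
is a variational solution whose free boundaries are locally $C^{2,\alpha}$
curves; for a stagnating phase this is required only in $\{x_2<0\}$.

For $w\ge0$ and $y\in\Gamma(w)$ we define
\begin{equation}\label{slope}
|\nabla w|(y)=\limsup_{x\to y}\frac{w(x)}{|x-y|}.
\end{equation}
The analysis in \cite{DJ} rests throughout on the \emph{additional free boundary
conditions} \cite[(1.9)]{DJ},
\begin{equation}\label{add}
|\nabla u^+|^2\ge-x_2\ \text{ on }\Gamma(u^+),\qquad
|\nabla u^-|^2\ge\lambda^2-x_2\ \text{ on }\Gamma(u^-).
\end{equation}
We read them in the sense of \eqref{slope}. For weak solutions this is the
classical meaning. On a rough free boundary, where \cite{DJ} fixes no pointwise
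meaning, it asks only that some blow-up at each point be steep enough.

\subsection{Earlier work}

For a single fluid, Stokes' conjecture on the $120^\circ$ corner was proved by
Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{P}.
V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW} removed the assumptions of symmetry
and monotonicity by means of a monotonicity formula, a frequency formula and
concentration compactness. Recently Du, Pu and Yang \cite{DPY} excluded cusps by
a weighted isoperimetric inequality, and Du, Yang and Zhang \cite{DYZ} removed
the a priori gradient bound. The latter work still relies on the frequency
theory to exclude horizontally flat points.

For two fluids with non-vanishing velocities, the regularity theory goes back to
Alt, Caffarelli and Friedman \cite{ACF} and was extended to branch points by De
Philippis, Spolaor and Velichkov \cite{DSV}. Two-phase stagnation points were
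treated by Du and Ji \cite{DJ}. They adapt the improvement of flatness of
\cite{DSV} to $u^-$ and the whole scheme of \cite{VW} to $u^+$. They distinguish
detached from overlapping free boundaries, and carry out a separate blow-up
analysis for $\lambda=0$.

\subsection{Main results and plan of the paper}

In polar coordinates $(\rho,\theta)$, the Stokes corner flow is
\[
V=\tfrac{\sqrt2}{3}\rho^{3/2}\cos\left(\tfrac32\theta+\tfrac{3\pi}4\right)
\ \text{ in }S=\left\{-\tfrac{5\pi}6<\theta<-\tfrac\pi6\right\},
\qquad V=0\ \text{ elsewhere.}
\]
In the two theorems, convergence is locally uniform and strong in
$W^{1,2}_\loc(\R^2)$, as $r\to0+$.

\begin{thmA}[Partial-degenerate case]
Let $\lambda>0$. Let $u$ be a variational solution satisfying \eqref{add} and
$|\nabla u^+|^2\le x_2^-$, and let $0\in\Gtp$.

{\bf (1) (The negative phase)} Near the origin $\Gamma(u^-)$ is a $C^{1,\alpha}$
curve, and there is a unique unit vector $\nu_0$ such that
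$u^-(rx)/r\to\lambda(x\cdot\nu_0)^-$.

{\bf (2) (The positive phase)} Suppose that $\{u=0\}$ has locally finitely many
connected components, or that $\Gamma(u^+)$ is a continuous injective curve near
the origin. Then $u^+(rx)/r^{3/2}\to V$. Near the origin
$\{u>0\}=\{x_2<\eta(x_1)\}$, where $\eta(0)=0$, the function $\eta$ is $C^1$ up
to $0$ from either side, and $\eta'(0\pm)=\mp1/\sqrt3$.

{\bf (3) (The deflection angle)} In the situation of {\rm(2)} we have
$\nu_0=(\sin\theta_0,-\cos\theta_0)$ with $|\theta_0|\le\pi/6$. If $\Gtp$
accumulates at the origin from the left, then $\theta_0=\pi/6$. If it does so
from the right, then $\theta_0=-\pi/6$.
\end{thmA}

\begin{thmB}[Complete-degenerate case]
Let $\lambda=0$. Let $u$ be a variational solution satisfying \eqref{add} and
$|\nabla u|^2\le x_2^-$, and let $0\in\Gamma(u^+)\cup\Gamma(u^-)$. Suppose that
$\{u=0\}$ has locally finitely many connected components. Then $u$ does not
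change sign near the origin, and the conclusions of Theorem {\rm A(2)} hold for
$|u|$.
\end{thmB}

\begin{rem}
Theorem A covers Theorems A-1 and A-2 of \cite{DJ}, and Theorem B covers Theorem
B there. We do not assume that $u$ is a weak solution or that the origin is a
branch point. In the overlapping cases, \cite{DJ} gives the profile and the
slopes by formulas in a parameter $\theta_0\in[-\pi/3,\pi/3]$. At the values in
(3) these formulas reduce to $V$ and $\mp1/\sqrt3$. They therefore hold, but the
tilted corners that they allow never occur.
\end{rem}

\begin{rem}\label{corrections}
Our statements depart from the printed ones in two further places, and both
changes are forced.

(a) In \cite[Appendix A]{DJ} the conditions \eqref{add} are presented as a
consequence of \eqref{stat}, so they are not listed as hypotheses. They do not
follow from \eqref{stat}. Without them, Theorems A(1), A(2) and B are all false
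(Examples \ref{fountain} and \ref{wedge}).

(b) When the origin is isolated in $\Gtp$, \cite{DJ} asserts $|\theta_0|<\pi/6$.
Equality can occur (Example \ref{tangent}).
\end{rem}

The proof rests on two observations. Where a rescaled phase is small,
\eqref{add} forces its free boundary to miss most circles (Lemma
\ref{circles}). Moreover, a disc on which $u^+$ vanishes cannot touch the
positive phase just below the level $x_2=0$ (Lemma \ref{touch}). Together they
exclude cusps and flat points, and they supply the flatness needed for
regularity.

The only result on free boundaries that we quote is De Silva's flatness theorem
for the non-degenerate one-phase problem, which \cite{DJ} also uses. The other
tools are textbook facts on elliptic equations in the plane. The Lipschitz
continuity of $u^-$, which is stated without a detailed proof in \cite{DJ}, is
proved here as well.

Section 2 proves Theorem A, and Section 3 deduces Theorem B from the same
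one-phase statement. The Appendix contains the examples and is not used in the
proofs.

\section{The partial-degenerate case}

\subsection{Monotonicity formula and flatness}

We begin with two known tools. The first is the monotonicity formula of Weiss
\cite{W} and V\u{a}rv\u{a}ruc\u{a}--Weiss \cite{VW}. One computation serves for
both scalings. Let
\[
M(y,r)=r^{-2\kappa}\int_{B_r(y)}(|\nabla u|^2+q)
-\kappa r^{-2\kappa-1}\int_{\partial B_r(y)}u^2 .
\]

\begin{lem}\label{blowup}
Let $u$ be a Lipschitz variational solution with $u(y)=0$. Suppose that either
$\kappa=1$, or else $\kappa=3/2$, $y=0$, $u\ge0$ and $|\nabla u|^2\le x_2^-$.
Then $M(y,r)+\pi r$ is nondecreasing in $r$. Every sequence $r_k\to0+$ has a
subsequence along which
\[
u_k(x)=r_k^{-\kappa}u(y+r_kx)\to u_0(x)
\]
locally uniformly and in $W^{1,2}_\loc(\R^2)$, while $\chi(y+r_kx)$ and
$r_k^{2-2\kappa}q(y+r_kx)$ have local weak$^*$ limits $\chi_0$ and $q_0$. The
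function $u_0$ is homogeneous of degree $\kappa$ and harmonic in
$\{u_0\neq0\}$, and $M(y,0+)=\int_{B_1}q_0$. The tensor $T_0$ formed from $u_0$
and $q_0$ satisfies
\begin{equation}\label{limit}
\dv T_0=0\ \text{ if }\kappa=1,\qquad
\dv T_0=-\chi_0e_2\ \text{ if }\kappa=3/2 .
\end{equation}
\end{lem}

\begin{proof}
Testing $\Delta u=0$ with $\xi(u^\pm-\eps)^+$, $\xi\in C_c^\infty$, and letting
$\eps\to0$ gives $\Delta(u^2)=2|\nabla u|^2$. By \eqref{stat},
$\dv(T(x-y))=2q-(x_2-y_2)\chi$. Integrating both identities over $B=B_r(y)$, we
get for a.e.\ $r$
\[
\int_B|\nabla u|^2=\int_{\partial B}u\,\partial_ru,\qquad
r\int_{\partial B}\big(|\nabla u|^2+q-2(\partial_ru)^2\big)
=\int_B\big(2q-(x_2-y_2)\chi\big).
\]
Substituting these in the derivative of $M$ yields
\[
\partial_rM=2r^{-2\kappa}\int_{\partial B}\Big(\partial_ru-\frac{\kappa u}r\Big)^2
+r^{-2\kappa-1}\int_B\big((2-2\kappa)q-(x_2-y_2)\chi\big).
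\]
The last term has modulus at most $\pi$ in the first case and vanishes in the
second. This proves the monotonicity. Since $M$ is bounded, $M(y,0+)$ is finite.

The $u_k$ are locally equi-Lipschitz, so a subsequence converges locally
uniformly, and the limit is harmonic where it is nonzero. The convergence is
strong in $W^{1,2}_\loc$ because
\[
2\int\xi|\nabla u_k|^2=\int u_k^2\Delta\xi\to\int u_0^2\Delta\xi
=2\int\xi|\nabla u_0|^2 .
\]
Hence \eqref{stat} gives \eqref{limit}. Integrating $\partial_rM$ over
$(ar_k,br_k)$ shows that $x\cdot\nabla u_0=\kappa u_0$ in every annulus
$B_b\setminus B_a$. Finally,
$\int_{B_1}|\nabla u_0|^2=\kappa\int_{\partial B_1}u_0^2$ gives the value of
$M(y,0+)$.
\end{proof}

From now on a \emph{phase} is a continuous function $w\ge0$ that is harmonic in
$\{w>0\}$. Phases are subharmonic. The second tool is the following theorem.

\begin{thm}[De Silva {\cite[Theorem 1.1 and its proof]{DS}}]\label{desilva}
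There are constants $\bar\eps,\alpha\in(0,1)$ and $C$ with the following
property. Let $w$ be a phase in $B_1$ with $0\in\Gamma(w)$ and $|\nabla w|=g$ on
$\Gamma(w)$ in the viscosity sense, where $g(0)=1$ and
$\operatorname{Lip}g\le\bar\eps$. Suppose that
$(x\cdot e-\bar\eps)^+\le w\le(x\cdot e+\bar\eps)^+$ for a unit vector $e$.
Then, in $B_{1/2}$, the set $\{w>0\}$ is one side of a graph in the direction
$e$ whose $C^{1,\alpha}$ norm is at most $C$.
\end{thm}

The viscosity condition means that $|\nabla\varphi(y)|\le g(y)$ (respectively
$\ge$) whenever $\varphi\in C^2$, $\varphi(y)=0$, $\nabla\varphi(y)\ne0$, and
$\varphi^+$ touches $w$ from below (respectively above) at $y\in\Gamma(w)$. It
clearly holds if $|\nabla w|=g$ in the sense of \eqref{slope}.

\begin{cor}\label{flat}
Let $w_k$ be phases in a disc centered at $p$, with $|\nabla w_k|=g_k$ on
$\Gamma(w_k)$, where the $g_k$ are equi-Lipschitz and $g_k(p)\to\beta>0$. Put
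$\ell(x)=(x-p)\cdot e$ with $|e|=1$. Suppose that $w_k\to w_0$ uniformly, where
$w_0=\beta\ell^++o(|x-p|)$ and $w_0>0$ in $\{\ell>0\}$. Suppose also that $w_k$
vanishes on any given compact subset of $\{\ell<0\}$ for large $k$. Then, in a
fixed neighborhood of $p$ and for large $k$, the set $\{w_k>0\}$ is one side of
a $C^{1,\alpha}$ graph, and these graphs converge to $\{\ell=0\}$ in $C^1$.
\end{cor}

\begin{proof}
There are $p_k\in\Gamma(w_k)$ with $p_k\to p$. Fix $\delta$ small. For large
$k$, the function $w_k(p_k+\delta x)/(\delta g_k(p_k))$ is within $\bar\eps/2$
of $(x\cdot e)^+$ in $B_1$ and vanishes where $x\cdot e\le-\bar\eps/2$. So
Theorem \ref{desilva} applies. The graphs converge uniformly and are bounded in
$C^{1,\alpha}$, hence they converge in $C^1$.
\end{proof}

\subsection{Exclusion of degenerate stagnation points}

This subsection takes the place of the frequency formula. It does not use
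\eqref{stat}. The idea of bounding the length of the free boundary by the mass
of the Laplacian is taken from \cite{VW}.

\begin{lem}\label{circles}
Let $w_k$ be phases in an open set $G$ with $w_k\to0$ locally uniformly and
$|\nabla w_k|\ge\delta>0$ on $\Gamma(w_k)$.

{\rm(i)} Let $0<a<b$ and $B_b(c)\Subset G$, and suppose that no $w_k$ vanishes
identically in $B_a(c)$. Then $w_k>0$ on the whole circle $\partial B_t(c)$ for
all $t\in(a,b)$ outside a set whose measure tends to $0$.

{\rm(ii)} If $\chi_{\{w_k>0\}}\to0$ in $L^1_\loc(G)$, then $w_k$ vanishes on any
given compact subset of $G$ for large $k$.
\end{lem}

\begin{proof}
The measures $\mu_k=\Delta w_k\ge0$ tend to zero on compact sets. Let
$y\in\Gamma(w_k)$ and let $s=|x-y|$ be small. The formulas of Poisson and Jensen
give
\[
w_k(x)\le\frac{3}{4\pi s}\int_{\partial B_{2s}(y)}w_k
=\frac3{2\pi}\int_0^{2s}\frac{\mu_k(B_t(y))}{t}\,dt .
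\]
Since $3/\pi<1$, there are arbitrarily small $t$ with $\mu_k(B_t(y))>\delta t$.
Fix an open set $G'$ with $B_b(c)\Subset G'\Subset G$. By Vitali's covering
lemma there are disjoint discs $B_{t_i}(y_i)\subset G'$ of this kind such that
the discs $B_{5t_i}(y_i)$ cover $\Gamma(w_k)\cap B_b(c)$. The radii $t<b$ for
which $\partial B_t(c)$ meets $\Gamma(w_k)$ therefore have measure at most
\[
10\sum_it_i\le10\,\delta^{-1}\mu_k(G')\to0 .
\]
On each remaining circle, $w_k$ is either positive or identically zero. For
$t>a$ the maximum principle excludes the second alternative. This proves (i).
Statement (ii) follows by applying (i) to subsequences and covering the compact
set by finitely many discs.
\end{proof}

We call a phase $v$ in $B_R$ \emph{admissible} if
\[
0\in\Gamma(v),\qquad|\nabla v|^2\le x_2^-\ \text{ a.e.},\qquad
|\nabla v|^2\ge-x_2\ \text{ on }\Gamma(v).
\]
Then $v\le\frac23(x_2^-)^{3/2}$, and $|\nabla v|^2=-x_2$ on $\Gamma(v)$. The
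rescalings $v_r(x)=v(rx)/r^{3/2}$ are admissible and locally equi-Lipschitz.
Under the hypotheses of Theorem A, $u^+$ is admissible.

The next lemma is a version, for rough boundaries, of the classical application
of Hopf's lemma to the pressure.

\begin{lem}\label{touch}
Let $v$ be admissible, $c=(c_1,-h)$ and $B_h(c)\subset B_R$. If $v=0$ in
$B_h(c)\cap\{x_2<-h/4\}$, then $v=0$ in $B_h(c)$.
\end{lem}

\begin{proof}
Otherwise the largest disc $B_\sigma(c)$ on which $v=0$ has $\sigma<h$, and its
boundary contains a point $y\in\Gamma(v)$ with $-h/4\le y_2<0$. Near $y$ and
outside this disc, integration of the gradient bound along rays from $c$ gives
$v\le\psi$, where
\[
\psi(c+t\omega)=\int_\sigma^t\sqrt{h-s\omega_2}\,ds,\qquad|\omega|=1 .
\]
The function $\psi$ is smooth near $y$ and vanishes for $t=\sigma$. At $y$ we
have $\sigma\omega_2=y_2+h$, so $\psi_t=\sqrt{-y_2}$ and
\[
\Delta\psi=\psi_{tt}+\frac{\psi_t}\sigma
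=-\frac{h+3y_2}{2\sigma\sqrt{-y_2}}<0 .
\]
Thus, near $y$ and outside the closed disc, $\psi-v$ is nonnegative and strictly
superharmonic, hence positive. Hopf's lemma, applied uniformly along the circle,
gives $\psi-v\ge\eps(t-\sigma)$ there for some $\eps>0$. It follows that
$|\nabla v|(y)<\sqrt{-y_2}$, a contradiction.
\end{proof}

The topological hypotheses of the theorems enter only through the following
property:
\begin{equation}\tag{C}\label{C}
\begin{gathered}
\text{for some $r_0>0$ and every disc $B\Subset B_{r_0}\cap\{x_2<0\}$,}\\
\text{if $v>0$ on $\partial B$, then $v>0$ in $B$.}
\end{gathered}
\end{equation}

\begin{prop}\label{nondeg}
Let $v$ be admissible.

{\rm(i) (No cusp)} $\liminf_{r\to0+}r^{-2}|\{v>0\}\cap B_r|>0$.

{\rm(ii) (No flat point)} If \eqref{C} holds, then $v_r$ does not tend to $0$
locally uniformly as $r\to0+$.
\end{prop}

\begin{proof}
Fix concentric discs and a bounded open set $G$ with
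\[
[-2,2]\times[-2,-\tfrac14]\subset B_a(c)\Subset B_b(c)\Subset G\Subset\{x_2<0\}.
\]
For small $r$, the function $v_r$ does not vanish identically in $B_a(c)$.
Otherwise Lemma \ref{touch}, applied to the unit discs with centers $(s,-1)$,
$|s|\le1$, would give $v_r=0$ near the origin. So Lemma \ref{circles}(i) applies
along every sequence $r_k\to0+$ for which $v_{r_k}\to0$ in $G$.

If (i) fails, there is a sequence with $|\{v_{r_k}>0\}\cap G|\to0$. By
equicontinuity $v_{r_k}\to0$ in $G$. But then $v_{r_k}>0$ on most of the annulus
$B_b(c)\setminus B_a(c)$, a contradiction.

Suppose that \eqref{C} holds and $v_r\to0$. For every small $r$, the function
$v_r$ is positive on a circle around $B_a(c)$, hence in $B_a(c)$, and in
particular on $[-2,2]\times\{-\frac14\}$. Therefore $v>0$ at all points $x\neq0$
of the cone $\{x_2\le-|x_1|/8\}$ near the origin. This cone contains the sector
$|\theta+\frac\pi2|\le\frac{5\pi}{12}$. The maximum principle in a truncation of
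that sector gives
\[
v\ge\eps\rho^{6/5}\cos\big(\tfrac65(\theta+\tfrac\pi2)\big)
\]
for some $\eps>0$, which contradicts $v\le\frac23\rho^{3/2}$.
\end{proof}

The last comparison is the harmonic case of Oddson's boundary point principle
\cite{O}. It is used in \cite[Section 2.3]{DJ} when the free boundary is an
injective curve. Lemma \ref{circles} makes it available under \eqref{C} alone.

\subsection{Regularity of the negative phase}

In this subsection $u$ satisfies the hypotheses of Theorem A. We first prove
that it is Lipschitz. The complex form of \eqref{stat} is used for this purpose
in \cite{DHN,DYZ}, for problems with a single Bernoulli coefficient. We conclude
differently, by a quasiconformal comparison in the spirit of \cite{IKO}. We need
the following standard fact \cite[Chapter 5]{AIM}: if
$f\in W^{1,2}_\loc(\mathbb C)$ is continuous,
$|\bar\partial f|\le\frac12|\partial f|$ a.e., $\bar\partial f$ has compact
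support and $f(z)=z+O(1/z)$ at infinity, then $f$ is a homeomorphism.

\begin{lem}\label{lip}
The function $u$ is locally Lipschitz.
\end{lem}

\begin{proof}
Put $z=x_1+ix_2$, $H=(\partial_1u-i\partial_2u)^2$ and $m=q-(\lambda^2-x_2)$.
The function $m$ is bounded and vanishes in $\{u<0\}$, so $H$ is essentially
bounded on $\{m\neq0\}$. Equation \eqref{stat} reads
\[
\bar\partial H=\partial q-\tfrac i2\chi=\partial m+\tfrac i2(1-\chi).
\]
Let $\xi\in C^\infty_c(B_R)$ and $F=\frac1{\pi z}*(\xi m)$. Then $F$ is
continuous, $F=O(1/z)$ at infinity, $\bar\partial F=\xi m$, and
$\partial F\in L^4$ by the Calder\'on--Zygmund inequality. Moreover
\[
\bar\partial(\xi H-\partial F)
=H\bar\partial\xi-m\,\partial\xi+\tfrac i2\xi(1-\chi).
\]
A function whose $\bar\partial$-derivative lies in $L^4_\loc$ is continuous.
Using this in the interior of $\{\xi=1\}$, with $\xi$ arbitrary, we get
$H\in L^4_\loc(B_R)$. Using it again, we see that $\xi H-\partial F$ is
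continuous in $\mathbb C$.

Hence there is $K>0$ with $|\partial F|\le K$ and $|\bar\partial F|\le K$ a.e.\
on $\{\bar\partial F\ne0\}$. For every complex $a$ with $|a|\ge3K$, the fact
quoted above shows that $z-F(z)/a$ is injective. So no difference quotient of
$F$ equals $a$, and $F$ is Lipschitz. Thus $\partial F$, and with it $\xi H$, is
bounded.
\end{proof}

We now separate the two fluids. As in the one-phase theory of variational
solutions (compare \cite{KW}), semicontinuity of $M(\cdot,0+)$ is used to
exclude points where a fluid lies on both sides of its boundary.

\begin{prop}\label{negative}
Theorem {\rm A(1)} holds, and $u^+$ is itself a variational solution near the
origin.
\end{prop}

\begin{proof}
Shrink $B_R$ so that $u$ is Lipschitz and $R<\lambda^2/2$. Then
\begin{equation}\label{qlower}
q\ge|\nabla u^+|^2+\tfrac12\lambda^2\chi_{\{u<0\}}\quad\text{a.e.}
\end{equation}

\emph{Step 1. Blow-ups on $\Gamma(u^-)$.} Let $y\in\Gamma(u^-)$ and
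$\beta=|\nabla u^-|(y)$, so that $\beta^2\ge\lambda^2-y_2>0$. Apply Lemma
\ref{blowup} with $\kappa=1$, along radii that realize the upper limit in
\eqref{slope}. Then $\max_{\partial B_1}u_0^-=\beta$. By homogeneity, each
component of $\{u_0\ne0\}$ is a half-plane on which $u_0$ is linear. Hence
\[
u_0=\gamma(x\cdot\nu)^+-\beta(x\cdot\nu)^-,\qquad|\nu|=1,\quad\gamma\in\R .
\]
If $\gamma<0$, then $q_0=\lambda^2-y_2$ a.e., and
\begin{equation}\label{full}
M(y,0+)=\pi(\lambda^2-y_2).
\end{equation}
Let $\gamma\ge0$. In orthonormal coordinates $(s,t)$ with $t=x\cdot\nu$,
equation \eqref{limit} becomes
\[
\partial_s(q_0+|\nabla u_0|^2)=0,\qquad\partial_t(q_0-|\nabla u_0|^2)=0 .
\]
Since $|\nabla u_0|$ depends only on $t$, the function $q_0-|\nabla u_0|^2$ is
constant. For $t<0$ it equals $\lambda^2-y_2-\beta^2\le0$. For $t>0$ it is
nonnegative by \eqref{qlower}. Therefore
\begin{equation}\label{exact}
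\beta^2=\lambda^2-y_2\qquad\text{and}\qquad q_0=|\nabla u_0|^2 .
\end{equation}

\emph{Step 2. The one-phase condition for $u^-$.} At $y=0$, the bound
$u^+\le|x|^{3/2}$ excludes $\gamma>0$, and Proposition \ref{nondeg}(i) excludes
$\gamma<0$. So at the origin
\begin{equation}\label{origin}
u_0=-\lambda(x\cdot\nu)^-,\qquad q_0=\lambda^2\chi_{\{x\cdot\nu<0\}},\qquad
M(0,0+)=\pi\lambda^2/2 .
\end{equation}
Now $M(y,0+)\le M(y,r)+\pi r$, and $M(\cdot,r)$ is continuous. Hence
$\limsup M(y,0+)\le\pi\lambda^2/2$ as $y\to0$ in $\Gamma(u^-)$, which rules out
\eqref{full} near the origin. By \eqref{exact},
\begin{equation}\label{onephase}
|\nabla u^-|^2=\lambda^2-x_2\quad\text{on all of $\Gamma(u^-)$ near the origin.}
\end{equation}

\emph{Step 3. Regularity.} Let $u_k$ be the sequence that gave \eqref{origin}.
By \eqref{qlower}, $\chi_{\{u_k<0\}}\to0$ in $L^1_\loc(\{x\cdot\nu>0\})$. By
Lemma \ref{circles}(ii) and \eqref{onephase}, Corollary \ref{flat} applies to
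$u_k^-$ with $p=0$ and $e=-\nu$. Thus, near the origin, $\{u<0\}$ is one side of
a $C^{1,\alpha}$ curve. The harmonic function $u^-$ is $C^{1,\alpha}$ up to this
curve \cite[Section 8.11]{GT}. Consequently the whole family $u^-(rx)/r$
converges, locally uniformly and in $W^{1,2}_\loc$. This proves Theorem A(1)
with $\nu_0=\nu$.

By \eqref{onephase}, $-u^-$ is a piecewise $C^1$ solution of \eqref{problem}, so
it satisfies \eqref{stat}. The quantities $T$ and $\chi$ of $u$ are a.e.\ the
sums of those of $u^+$ and $-u^-$. Subtracting, we obtain \eqref{stat} for
$u^+$.
\end{proof}

\subsection{The Stokes corner}

\begin{prop}\label{stokes}
Let $v$ be an admissible variational solution satisfying \eqref{C}. Then the
conclusions of Theorem {\rm A(2)} hold for $v$.
\end{prop}

\begin{proof}
\emph{Step 1. The blow-up limit.} We identify the nonzero limits as in
\cite{VW}. Let $v_0\not\equiv0$ be a limit given by Lemma \ref{blowup} with
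$\kappa=3/2$. Each component of $\{v_0>0\}$ is a sector of opening $2\pi/3$ in
the lower half-plane, so there is only one. On it,
\[
v_0=A\rho^{3/2}\sin\big(\tfrac32(\theta-\Theta)\big),\qquad
\Theta<\theta<\Theta+\tfrac{2\pi}3,\quad A>0 .
\]
Since $|\nabla v_0|^2=\frac94A^2\rho\le-x_2$ there, neither edge is horizontal.

We have $q_0=-x_2\chi_0$, and $\chi_0=1$ in the sector. In the two remaining
sectors of the lower half-plane, \eqref{limit} says $x_2\nabla\chi_0=0$, so
$\chi_0$ is constant in each. Also by \eqref{limit}, $T_0n$ has no jump across
an edge. This gives
\[
\tfrac94A^2\rho=-x_2(1-\chi_0)
\]
on the edge, with the outer value of $\chi_0$. That value is therefore less than
$1$. By Lemma \ref{circles}(i), on each disc compactly contained in an outer
sector the approximating functions vanish for large $k$. So $\chi_0=0$ there.
Now $\frac94A^2=-\sin\Theta=-\sin(\Theta+\frac{2\pi}3)$, whence
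$\Theta=-5\pi/6$ and $v_0=V$.

Thus every blow-up limit is $0$ or $V$. As $r\mapsto v_r(0,-1)$ is continuous,
the whole family $v_r$ tends to one of the two. By Proposition \ref{nondeg}(ii),
$v_r\to V$.

\emph{Step 2. The free boundary.} By Step 1, $v_r$ vanishes on any given compact
subset of $\{x_2<0\}\setminus\overline S$ for small $r$. Let
$J\subset\R\setminus\{0\}$ be compact, and choose $h$ so small that the closed
discs of radius $h$ with centers $(s,-h)$, $s\in J$, miss $\overline S$. Lemma
\ref{touch} gives $v_r=0$ in all these discs for small $r$. Hence $v_r$
eventually vanishes on any compact subset of $\R^2\setminus\overline S$. It is
also eventually positive on any compact subset of $S$. So, close to the origin,
$\Gamma(v)$ lies in two arbitrarily thin cones around the edges of $S$, with
$v>0$ below them and $v=0$ above them.

Apply Corollary \ref{flat} to $v_r$ at the points $p=(\pm1,-1/\sqrt3)$, with
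$g_k=\sqrt{-x_2}$. For every small $r$, the line $x_1=\pm r$ then meets
$\Gamma(v)$ exactly once in these cones. Near the intersection point,
$\Gamma(v)$ is a $C^1$ graph over the $x_1$-axis, and its slope at that point is
$\mp1/\sqrt3+o(1)$ as $r\to0+$. This gives the function $\eta$ with the stated
properties.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is contained in Proposition \ref{negative}.

Under either hypothesis of (2), every point of $\Gamma(u^+)$ close to the origin
is joined to the origin by a connected subset of $\{u=0\}$. For a curve this is
clear. If there are finitely many components, those not containing the origin
are relatively closed and so stay away from it. Such a connected set cannot
cross a circle on which $u>0$. Hence no such circle in the lower half-plane near
the origin encloses a point of $\Gamma(u^+)$, and \eqref{C} holds for $u^+$.
Propositions \ref{negative} and \ref{stokes} now give (2).

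The sets $\{u>0\}$ and $\{u<0\}$ are disjoint, so $S$ does not meet
$\{x\cdot\nu_0<0\}$. This means that $|\theta_0|\le\pi/6$. If $\Gtp$ accumulates
at the origin from the left, then the left edge of $S$ is tangent to
$\Gamma(u^-)$, and $\theta_0=\pi/6$. The right side is symmetric.
\end{proof}

\section{The complete-degenerate case}

\begin{proof}[Proof of Theorem B]
Let $v=|u|$. Since $\lambda=0$, the functions $u$ and $v$ have the same $T$ and
$\chi$, so $v$ is a variational solution. It is admissible, because
$\Gamma(v)=\Gamma(u^+)\cup\Gamma(u^-)$ and $v\ge u^\pm$. It satisfies \eqref{C}
for the reason given in the last proof. Proposition \ref{stokes} therefore
applies to $v$. In particular, in a small square centered at the origin,
$\{u\ne0\}$ is the connected region below the graph of $\eta$. Hence $u$ has
only one sign there.
\end{proof}

\appendix

\section{The additional conditions and the range of the angle}

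We justify Remark \ref{corrections}. All examples are restricted to a small disc
centered at the origin, and in each of them $\{u=0\}$ is connected.

\begin{exa}[Theorems B and A(2) fail without \eqref{add}]\label{fountain}
Near the origin define a harmonic function $h$ of $z=x_1+ix_2$ by
\[
z=\zeta-i\zeta^2,\qquad h=\tfrac1{12}\im(1+4\zeta^2)^{3/2}=x_1x_2+O(|x|^3).
\]
Its zero set consists of the $x_2$-axis and the parabola $x_2=-x_1^2$, which
corresponds to real $\zeta$. On the parabola,
\[
|\nabla h|^2=\frac{\zeta^2(1+4\zeta^2)}{|1-2i\zeta|^2}=-x_2 .
\]
The function $-x_2-|\nabla h|^2$ vanishes there and has $x_2$-derivative $-1$ at
the origin. So $|\nabla h|^2\le-x_2$ in $E=\{x_2<-x_1^2\}$.

For $\lambda=0$, the function $u=h\chi_E$ is a piecewise analytic solution of
\eqref{problem}, and a weak solution. It describes a rising stream that divides
at the surface. It satisfies all hypotheses of Theorem B except \eqref{add},
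which fails on the negative $x_2$-axis. Yet $0\in\Gtp$.

For $\lambda>0$, take $u=|h|\chi_E-\lambda x_2^+$. Each summand satisfies
\eqref{stat}, so $u$ is a weak solution with $|\nabla u^+|^2\le x_2^-$. The
origin is a branch point, meaning that it lies in $\Gtp$ and that $\{u=0\}$ has
positive measure in each of its neighborhoods. Yet $u^+(rx)/r^{3/2}\to0$.
\end{exa}

\begin{exa}[Theorem A(1) fails without \eqref{add}]\label{wedge}
We construct two tangent curves with the negative phase outside them. Between
them there is air on the left and the positive phase on the right.

Let $X$ be the set of pairs $a=(a_1,a_2)$ of real functions supported in
$[-1,1]$ with $\|a_j\|_{C^{1,1/2}(\R)}\le\delta$. It is convex and compact in
the uniform norm. Let $A_1$ and $A_2$ be the bounded holomorphic functions in
the upper and the lower half-plane, respectively, with $\re A_j=a_j$ on $\R$ and
$\im A_j(0)=0$. By Privalov's theorem, $\|A_j\|_{C^{1,1/2}}\le C\delta$. Put
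\[
f_j(\zeta)=\int_0^\zeta(1-2ijs)e^{A_j(s)}\,ds,\qquad j=1,2 .
\]
For a small fixed $\delta$, the curve $f_j([-3,3])$ contains a graph
$x_2=g_j(x_1)$ over $[-2,2]$, with $g_j(0)=g_j'(0)=0$ and
$\|g_j+jx_1^2\|_{C^{2,1/2}}\le C\delta$.

The cusp $E=\{0<x_1<2,\ g_2<x_2<g_1\}$ has width comparable to $x_1^2$. Let $v$
be the harmonic measure of its vertical side. Comparison with $\re z^{10}$ near
the tip gives $v\le Cx_1^{10}$. For $x_1\le3/2$, Schauder estimates at the scale
$x_1^2$ then bound $|\nabla v|$, $|D^2v|$ and the local $C^{1/2}$ seminorm of
$D^2v$ by $Cx_1^5$. Hence the nonnegative functions
\[
P_j(t)=|\nabla v(f_j(t))|^2\quad(0<t\le1),\qquad
P_j(t)=-\im f_j(t)\quad(-1\le t\le0)
\]
are bounded in $C^{1,1/2}([-1,1])$, uniformly on $X$. By the same estimates and
the uniqueness of $v$, they depend continuously on $a$ in the uniform norm. Fix
$\xi\in C_c^\infty((-1,1))$ with $\xi=1$ near $0$. For large $\lambda$, the map
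\[
a\mapsto\big(-\tfrac12\xi\log(1+\lambda^{-2}P_j)\big)_{j=1,2}
\]
sends $X$ into itself, so it has a fixed point by Schauder's theorem.

For this $a$, set $u=v$ in $E$, and $u=0$ between the graphs for $x_1\le0$.
Above $g_1$ and below $g_2$, set
\[
u(f_j(\zeta))=-\lambda\Big|\im\int_0^\zeta\sqrt{1+4j^2s^2}\,ds\Big| .
\]
Near the origin, $|\nabla u^-|^2=\lambda^2e^{-2a_j}=\lambda^2+P_j$ on the
graphs. Thus $u$ is a piecewise $C^1$ solution of \eqref{problem}, it satisfies
$|\nabla u^+|^2\le x_2^-$, and the origin is a branch point. However,
$\Gamma(u^-)$ consists of two tangent curves, and $u^-(rx)/r\to\lambda|x_2|$.
\end{exa}

\begin{exa}[Detached phases with $\theta_0=\pi/6$]\label{tangent}
Let $\lambda>0$, and let $B$ be a disc above the line $x_2=x_1/\sqrt3$ and
tangent to it at the origin. The Cauchy--Kovalevskaya theorem gives a harmonic
function $w$ near the origin which vanishes on $\partial B$ and has inner normal
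derivative $\sqrt{\lambda^2-x_2}$ there. Then $u=V-w\chi_B$ is a weak solution
satisfying all hypotheses of Theorem A, including \eqref{add}. Here $\Gtp=\{0\}$
and $\theta_0=\pi/6$.
\end{exa}

\end{document}
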